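\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Inducibility of rainbow cliques and sparse rainbow graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rainbow $k$-clique has inducibility $k!/(k^k-k)$ for every $k\ge4$. This settles a question of Huang, which Cairncross, Mizgerd and Mubayi had answered for $k\ge11$; the statement is false for $k=3$. For all large $k$ we also determine which connected rainbow graphs on $k$ vertices have this inducibility. They are exactly those that are not stars and have no leaf adjacent to a vertex of degree two. In particular, the known minimum degree condition $C\log k$ can be replaced by $2$, which is best possible.
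\end{abstract}

\section{Introduction}

Let $F$ be a graph on $k$ vertices, and let $I(F,G)$ count the $k$-subsets of $V(G)$ that induce a copy of $F$. The \emph{inducibility} of $F$ is
\[ \ind(F):=\lim_{n\to\infty}\ \max_{|V(G)|=n} I(F,G)\Big/\binom nk . \]
To form an \emph{iterated balanced blow-up} of $F$, split the vertices into $k$ nearly equal parts, join the parts according to $F$, and repeat inside each part. Pippenger and Golumbic~\cite{PG} used this construction to show that $\ind(F)\ge k!/(k^k-k)$. Following~\cite{CMM}, we call $F$ a \emph{fractalizer} if its iterated balanced blow-ups attain $\ind(F)$ in the limit.

Pippenger and Golumbic conjectured that their bound is tight for the cycle $C_k$ when $k\ge5$. Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} proved this for $k=5$, and Kr\'al', Norin and Volec~\cite{KNV} came within a factor of two for all $k$. Known fractalizers include almost all graphs~\cite{FHL,Y}, random abelian Cayley graphs~\cite{FSW}, and large Paley graphs of prime order~\cite{KW}. (The last two papers use the word for a stronger property.)

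The definitions extend to edge-colored graphs: a copy must preserve the colors, and non-edges are treated as one more color. A colored graph is \emph{rainbow} if its edges have distinct colors. Let $R$ be a connected rainbow graph on $k\ge3$ vertices. A copy of $R$ in a blow-up of $R$ either lies in one part or meets every part once, since otherwise some color repeats. So $R$ is a fractalizer exactly when $\ind(R)=k!/(k^k-k)$.

Mubayi and Razborov~\cite{MR} proved that rainbow tournaments on $k\ge4$ vertices are fractalizers, and Huang asked whether the same holds for undirected rainbow cliques (see~\cite{CMM}). It fails for the triangle, by the following solution of a problem of Erd\H os and S\'os.

\begin{theorem}[\cite{B}]\label{thm:ES}
The maximum number of rainbow triangles in a $3$-edge-colored $K_n$ is $(1/15+o(1))n^3$.
\end{theorem}

Cairncross, Mizgerd and Mubayi~\cite{CMM} answered Huang's question for $k\ge11$. They deduced the case $k=5$ from~\cite{BHLP} and left $k\in\{4,6,7,8,9,10\}$ open. The case $k=6$ follows in the same way from work of Blumenthal and Phillips~\cite{BP} on the net graph. See also~\cite{BBGL} for bounds in terms of the number of edges of each color. Our first result covers the whole range.

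\begin{theorem}\label{thm:main1}
For every $k\ge4$, the rainbow $k$-clique $R$ is a fractalizer. That is,
\[ \ind(R)=\frac{k!}{k^k-k}. \]
\end{theorem}

Two remarks on Theorem~\ref{thm:main1} are in order.
\begin{itemize}
\item Forgetting orientations shows that it implies the theorem of~\cite{MR} for every $k\ge4$.
\item The case $k=4$ uses Theorem~\ref{thm:ES}, and the case $k=5$ uses $\ind(C_5)=1/26$ from~\cite{BHLP}. These two published results are computer-assisted. Nothing else in this paper is.
\end{itemize}

It was also shown in~\cite{CMM} that connected rainbow graphs of minimum degree at least $C\log k$ are fractalizers, and the tightness of this condition was left open. We replace it with a characterization. Say that $R$ has a \emph{pendant path} if some leaf of $R$ is adjacent to a vertex of degree two.

\begin{theorem}\label{thm:main2}
There is a $k_0$ such that a connected rainbow graph on $k\ge k_0$ vertices is a fractalizer if and only if it is not a star and has no pendant path.
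\end{theorem}

We note the following about Theorem~\ref{thm:main2}.
\begin{itemize}
\item For large $k$, minimum degree $2$ suffices and minimum degree $1$ does not. In particular, long rainbow cycles are fractalizers, which is the rainbow analog of the Pippenger--Golumbic conjecture. Rainbow paths are not.
\item The ``only if'' direction holds for all $k\ge3$. We have not computed $k_0$, and we do not classify the fractalizers on fewer than $k_0$ vertices.
\end{itemize}

Both proofs end as in~\cite{MR,CMM}: we partition the host graph and show that miscolored pairs destroy more copies than they create. The new work lies in finding the partition. For $k=4$ we read it off from one copy and allow a set of leftover vertices, an idea taken from~\cite{B}. In a sparse graph, the colors at a vertex need not reveal which vertex of $R$ it represents. There we compare two independent random copies, using an entropy identity and an estimate that improves itself until the errors are smaller than any power of $k$.

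Section~\ref{sec:clique} contains the proof of Theorem~\ref{thm:main1}. Sections~\ref{sec:sparse} and~\ref{sec:constr} prove the two directions of Theorem~\ref{thm:main2}.

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:clique}

\subsection{Setup}\label{sec:setup}

This subsection applies to every connected rainbow graph $R$ on $[k]$, $k\ge3$. We call the vertices of $R$ \emph{roles}, and put $\chi_R(ij)=ij$ for an edge and $\chi_R(ij)=\emptyset$ for a non-edge.

Take a colored complete graph $H$ with nonnegative vertex weights summing to $k$, and replace each vertex by an interval whose length is its weight. Let $V$ be the disjoint union of the intervals, with Lebesgue measure $m$. Points $y,z$ in different intervals inherit a color $\chi(y,z)$ from $H$. Points in the same interval get a dummy color not used in $R$. Put $N_{ij}(y)=\{z:\chi(y,z)=ij\}$. When we measure sets of pairs or triples, each unordered set counts once.

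A \emph{copy} is a tuple $X\in V^k$ with $\chi(X_i,X_j)=\chi_R(ij)$ for all $i\ne j$. It is determined by its set of points. Let $Z$ be the measure of the set of copies. Equal weights in one direction, and blow-ups in the other, give
\begin{equation}\label{eq:sup}
\ind(R)=\frac{k!}{k^k}\sup Z .
\end{equation}
So $R$ is a fractalizer if and only if $Z\le\zeta:=k^k/(k^k-k)$ always holds. Suppose that $Z>\zeta$ for some $H$. Fix this $H$, choose the weights to maximize $Z$, and discard vertices of weight zero.

Let $Z(U)$ be the measure of the copies inside $U\subseteq V$. Let $d_i(y)$ be the $(k-1)$-dimensional measure of the copies with $X_i=y$. Let $d(y_1,\dots,y_s)$ be the $(k-s)$-dimensional measure of the copies containing $y_1,\dots,y_s$ in any roles.

\begin{lemma}\label{lem:opt}
For all points and all $U\subseteq V$,
\[ \text{\em(a) } d(y)=Z,\qquad \text{\em(b) } Z(U)\le Z\cdot(m(U)/k)^k,\qquad \text{\em(c) } d(y_1,\dots,y_s)\le e^sZ. \]
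\end{lemma}
\begin{proof}
As a function of the weights, $Z$ is a homogeneous multilinear polynomial of degree $k$ with partial derivatives $d(y)$. These agree at a maximum, so Euler's identity gives (a). For (b), restrict $m$ to $U$ and rescale. For (c), multiply all weights by $1-s/k$ and add $1$ to the weight of the interval of each $y_r$. Maximality gives $Z\ge(1-s/k)^{k-s}d(y_1,\dots,y_s)\ge e^{-s}d(y_1,\dots,y_s)$.
\end{proof}

If $X$ is a uniformly random copy, then $X_i$ has density $\theta_i:=d_i/Z$. Thus $\int\theta_i=1$, and $\sum_i\theta_i(y)=1$ for every $y$. We will also use the standard inequality
\begin{equation}\label{eq:amgm}
\prod_{i=1}^k n_i+\frac{\sum_i n_i^k}{k^k-k}\le\frac{(\sum_i n_i)^k}{k^k-k}\qquad(n_i\ge0),
\end{equation}
which is AM--GM applied to the $k^k-k$ mixed terms of $(\sum n_i)^k$.

For the rest of this section $R$ is a clique. Given disjoint \emph{classes} $V_1,\dots,V_k$ of measures $n_i$, a \emph{defect} is a pair $y\in V_i$, $z\in V_j$ with $i\ne j$ and $\chi(y,z)\ne ij$. Let $\delta_{ij}$ be the measure of these pairs, and $\delta=\sum_{i<j}\delta_{ij}$. A copy in $\bigcup V_i$ is \emph{correct} if $X_i\in V_i$ for all $i$, \emph{inner} if it lies in one class, and \emph{mixed} otherwise.

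\subsection{Cliques on at least five vertices}

For $k=5$, keep five colors that form a cycle in $R$ and delete all other edges of the host. Every copy becomes an induced $C_5$, so $\ind(R)\le\ind(C_5)=5!/(5^5-5)$, as observed in~\cite{CMM}. Now let $k\ge6$.

\begin{lemma}\label{lem:dominant}
Every $y$ has $\max_i\theta_i(y)>1-1/(5k)$.
\end{lemma}
\begin{proof}
Put $p_{ij}=m(N_{ij}(y))$, $r=1/(k-2)$ and $\gamma=(k/(k-1))^{k-1}<e$. Since $Z>1$, we have $\theta_i\le\prod_{j\ne i}p_{ij}$. Roles $i$ and $j$ share only the color $ij$, so AM--GM gives
\[ \theta_i^r+\theta_j^r\le p_{ij}^r\,\frac{k-p_{ij}}{k-2}\le\gamma^r. \]
Hence $\theta=\max_i\theta_i\ge1/k$ satisfies $f(\theta):=\theta^r+((1-\theta)/(k-1))^r\le\gamma^r$. Now $f(1/k)>\gamma^r$, because $2^{k-2}>k\gamma$ for $k\ge6$. Also $f(1-1/(5k))>0.99+0.28>1.26>\gamma^r$. As $f$ is concave, the lemma follows.
\end{proof}

Put each point in the class of its most likely role. A random copy has fewer than $1/5$ misplaced points on average, so correct copies have measure more than $4/5$. In particular $\prod n_i>4/5$.

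Let $y\in V_i$, and let $w$ be the measure of the points joined to $y$ in colors not containing $i$. By AM--GM, $29/30\le\theta_i(y)\le e^{1-w}$ and $29/30\le p_{ij}e^{2-p_{ij}}$. So $w\le1.04$ and $p_{ij}\le3.2$.

Consider a defect $yz$ of color $ab$. One of its ends, say $y$, lies in a class $V_i$ with $i\notin\{a,b\}$. In a copy containing $yz$, the point $y$ has role $a$ or $b$. Apart from $yz$ and the edge to $X_i$, its $k-3$ edges have colors not containing $i$, and these colors are different for the two roles. Therefore
\[ d(y,z)\le3.2\,(w/(k-3))^{k-3}\le 3.2\cdot0.35^{k-3}=:\kappa. \]

A mixed copy has at least $k-2$ defects. Indeed, if some class contains $t\ge2$ of its points, then each of the other $k-t$ points forms at least $t-1$ defects with them. Otherwise a misplaced point lies in $k-2$ defects. So mixed copies have measure at most $\kappa\delta/(k-2)$. Since $\sum_{i<j}n_in_j\le\binom k2$, correct copies have measure at most
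\[ \prod n_i\cdot\Big(1-\max_{i<j}\frac{\delta_{ij}}{n_in_j}\Big)\le\prod n_i-\frac45\,\delta\Big/\binom k2 . \]
For $k\ge6$ we have $\kappa\binom k2/(k-2)\le\kappa(k-2)<4/5$. By Lemma~\ref{lem:opt}(b), then, $Z\le\prod n_i+Z\sum(n_i/k)^k$. With~\eqref{eq:amgm} this gives $Z\le\zeta$, a contradiction.

\subsection{Four vertices: finding a partition}

Let $k=4$, so that $Z>64/63$. The classes need not cover $V$. Put
\[ b=4-\sum n_i,\quad \nu=1-b/4,\quad e_i=n_i-\nu,\quad S=\sum e_i^2,\quad \Phi=\delta+0.4\,b+S/2. \]

\begin{lemma}\label{lem:Phi}
Some choice of classes has $\Phi<0.302$.
\end{lemma}
\begin{proof}
Let $X$ be a random copy, and let $V_j$ be the set of points that can replace $X_j$. These sets are disjoint. We have $\E[1/n_j]=T_j/Z$, where $T_j$ is the measure of the triangles obtained by deleting $X_j$ from a copy. Identify the colors of disjoint edges of $R$. All these triangles become rainbow triangles in three colors, and they are distinct for distinct $j$. Theorem~\ref{thm:ES}, applied to blow-ups, gives $\sum T_j\le64/15$. So $\E\sum1/n_j<4.2$. With $W=\sum(1-n_j)^2/n_j$, this reads $\E[b+W]<0.2$.

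For $i\ne j$, let $F_{ij}(X)$ be the set of points that have the colors of role $j$ towards both $X_l$ with $l\notin\{i,j\}$, but not towards $X_i$. Such points lie in no class. If a point lies in two different sets $F_{ij}$ and $F_{i'j'}$, then the complements of $\{i,j\}$ and $\{i',j'\}$ are disjoint. Hence $\sum_{i\ne j}m(F_{ij})\le2b$. Replacing $X_i$ by a uniform point of $V_i$ preserves the law of $X$, so $\E[\delta_{ij}/n_i]\le\E\,m(F_{ij})$. Thus $\delta':=\frac12\sum_{i<j}(1/n_i+1/n_j)\delta_{ij}$ satisfies $\E\delta'\le\E b$.

It follows that some $X$ has $\delta'+0.4b+1.4W<0.28$. Write $\max(1,n_1,\dots,n_4)=1+t$. Then $\delta\le(1+t)\delta'$, $S\le(1+t)W$ and $t^2\le(1+t)W$. Using also $\delta'\le0.28-1.4W$, we get
\[ \Phi\le0.28+0.28t-0.9(1+t)W\le0.28+0.28t-0.9t^2<0.302.\qedhere \]
\end{proof}

Now choose the classes to minimize $\Phi$, allowing intervals to be split, and let $B$ be the set of uncovered points. Put $g_i(y)=\sum_{j\ne i}m(N_{ij}(y)\cap V_j)$. For $y\in V_i$, the points forming a defect with $y$ have measure $x(y)=3\nu-e_i-g_i(y)$. Moving a small piece of the interval of $y$ from $B$ to $V_i$ changes $\Phi$ at the rate $3\nu-g_i(y)-0.4$. By minimality, up to null sets,
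\begin{equation}\label{eq:local}
x(y)\le0.4-e_i\ \text{ on }V_i,\qquad g_i(y)\le3\nu-0.4\ \text{ on $B$, for all $i$}.
\end{equation}
In particular $e_i\le0.4$. Write $N=\max n_i$.

\subsection{Four vertices: counting the copies}

We use two observations. First, suppose that a point of a copy lies in $V_i$ and forms non-defects with two points of the copy in other classes. Then all three points are correctly placed. In particular, a defect-free triangle of a copy, if contained in $\bigcup V_i$, is correctly placed or lies in one class. Second, nonnegative numbers $p_{ij}$ satisfy
\begin{equation}\label{eq:F}
\sum_i\prod_{j\ne i}p_{ij}\le\max(p_{12},p_{34})(p_{13}+p_{24})(p_{14}+p_{23})\le\frac1{27}\Big(\sum_{i<j}p_{ij}\Big)^3 .
\end{equation}

\emph{Copies avoiding $B$.} For $y\in V_i$, let $x_1\ge x_2\ge x_3$ be the contributions of the other three classes to $x(y)$. Below, $\{i,j,h,l\}=[4]$. By Bonferroni's inequality, correct copies have measure at most
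\[ \prod n_i-\sum_{i<j}\delta_{ij}n_hn_l+N\int(x_1x_2+x_1x_3+x_2x_3)+\delta^2/4 . \]

Every mixed copy has a defect. Two disjoint defects in a copy have disjoint colors, so the copies containing such a pair have measure at most $\delta^2/4$. By the first observation, the defects of a copy cannot form just a triangle. So in the remaining mixed copies they form a star, say at $y\in V_i$, and the other three points are correctly placed or lie in one class.

In the first case, $y$ is joined to one point of $V_i$, by a color that determines the role of $y$, and it forms defects with the other two points. This contributes at most $Nx_1x_2$. In the second case, the first inequality of~\eqref{eq:F} bounds the contribution by $N(x_1^2+x_2^2+x_3^2)/4$. Now
\[ 2x_1x_2+x_3(x_1+x_2)+\tfrac14\textstyle\sum x_r^2=\tfrac14x^2+\tfrac32x_1x_2+\tfrac12x_3(x_1+x_2)\le\tfrac58x^2 . \]
So the measure $Z_0$ of all copies avoiding $B$ satisfies
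\[ Z_0\le\prod n_i+\frac Z{256}\sum n_i^4-\sum_{i<j}\delta_{ij}n_hn_l+\frac58N\int x^2+\frac{\delta^2}2 . \]

\emph{Copies with exactly one point $y$ in $B$.} Fix $y$. We have $\sum g_i(y)\le4\nu$ and $3\nu-0.4\ge2\nu$. By~\eqref{eq:local} and~\eqref{eq:F}, the copies whose other three points are defect-free contribute at most
\[ \frac1{27}\Big(\sum g_i(y)^3+\sum n_i^3\Big)\le G:=\frac1{27}\Big((3\nu-0.4)^3+(\nu+0.4)^3+\sum n_i^3\Big). \]
Suppose instead that they contain exactly one defect $zz'$, with $z\in V_i$ and $z'\in V_j$. The triangle $yzz'$ determines all the roles. The last point lies in $V_i\cup V_j$, and which of its edges to $z,z'$ has color $ij$ determines its class. This contributes at most $N\delta$. Two defects in a triangle have colors in different perfect matchings of $R$, so such triangles contribute at most $\frac13\int x^2$. Thus the copies with one point in $B$ have measure $Z_1\le b(G+N\delta+\frac13\int x^2)$.

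\emph{The total.} Let $Z_2$ be the measure of the remaining copies. Lemma~\ref{lem:opt}(a) gives $Z_1+2Z_2\le Zb$, so $Z(1-b/2)\le Z_0+Z_1/2$. By~\eqref{eq:local}, $\int x^2\le\sum_{i<j}\delta_{ij}(0.8-e_i-e_j)$. Altogether,
\begin{equation}\label{eq:four}
Z\Big(1-\frac b2-\frac{\sum n_i^4}{256}\Big)\le\prod n_i+\frac b2G-\sum_{i<j}c_{ij}\delta_{ij},
\end{equation}
where
\[ c_{ij}=n_hn_l-\Big(\frac{5N}8+\frac b6\Big)(0.8-e_i-e_j)-\frac{\delta+bN}2 . \]
When $\Phi<0.302$ and all $e_i\le0.4$, inequality~\eqref{eq:four} forces $Z\le64/63$ (see Appendix). This contradiction proves Theorem~\ref{thm:main1}.

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:sparse}

Here we prove the ``if'' direction.

\subsection{Setup}

Suppose there is a sequence of counterexamples $R$ with $k\to\infty$, and take hosts with $Z>\zeta$ as in Section~\ref{sec:setup}. Asymptotic statements refer to this sequence and are uniform in the roles, points and orders involved.

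A quantity is \emph{negligible} if it is $O(k^{-C})$ for every $C$. We write $a\lesssim b$ if $a\le b$ up to a negligible error, and $a\approx b$ if also $b\lesssim a$. An event holds \emph{w.o.p.} (with overwhelming probability) if it fails with negligible probability. \emph{Almost all} of a set means all but a negligible measure. Negligibility survives square roots and multiplication by powers of $k$, so we use Markov's inequality and union bounds over roles without comment. We pass to subsequences freely, so a non-negligible quantity is at least $k^{-C}$ for some $C$.

An \emph{ear} is a pair of adjacent roles of degree two with a common neighbor. Leaves and roles in ears are \emph{pendant}, and all other roles are \emph{core}. A pendant role has a unique core neighbor, its \emph{hub}. Partition the roles into \emph{groups}: each core role is a group, each ear is a group, and the leaves with a given hub form a group. Let $s(j)$ be the group of $j$. Two groups are either completely joined in $R$, in which case we call them adjacent, or not joined at all. As $R$ has no pendant path,
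\begin{equation}\label{eq:two}
\text{if $s(i)\ne s(i')$, then at least two roles outside $\{i,i'\}$ are adjacent to $i$ or $i'$.}
\end{equation}

\subsection{Partitioning argument}

An \emph{order} is an ordering of the roles in which every role except the first has an earlier neighbor. The symbols $<$ and $\min$ between roles refer to the order in use. Once the roles before $j$ are embedded, the \emph{candidates} for $j$ are the points $z$ with $\chi(z,X_l)=\chi_R(jl)$ for all $l<j$. As in~\cite{CMM}, the candidate sets of the roles after the first are disjoint: if $j<j'$, an earlier neighbor of $j$ tells them apart.

Let $i$ be a role, $Q$ a union of components of $R-i$, and $U\subseteq V$. Let $Z_i(y,Q,U)$ be the measure of the embeddings of $R[Q\cup\{i\}]$ that send $i$ to $y$ and $Q$ into $U$. Fix an order starting with $i$. The \emph{greedy embedding} starts at $y$ and chooses the image of each $j\in Q$ uniformly from its set $C_j$ of candidates in $U$. Put $\psi(t)=t-1-\log t\ge0$ and $M=m(U\setminus\bigcup C_j)$. Then
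\begin{equation}\label{eq:greedy}
Z_i(y,Q,U)=\E\prod_{j\in Q}m(C_j),\qquad \prod_{j\in Q}m(C_j)=\exp\Big(m(U)-|Q|-M-\sum_{j\in Q}\psi(m(C_j))\Big),
\end{equation}
where the product is $0$ if the process gets stuck. In particular $Z_i(y,Q,U)\le e^{m(U)-|Q|}$.

Call $(i,y,Q,U)$ \emph{tight} if $m(U)\lesssim|Q|$ and $Z_i(y,Q,U)\gtrsim1$. Then w.o.p.\ all $m(C_j)\approx1$ and $M\approx0$. Consequently, in every order, the greedy embedding is within negligible total variation distance of a uniformly random embedding. Off an event of negligible probability, any one or two of its points have density at most $2$.

We next use a random copy $X$ to partition $V$. For a role $c$, put
\[ P_c=\{\theta_c>1/2\},\qquad \iota_c=\int\min(\theta_c,1-\theta_c)\le1,\qquad \beta_c=\iota_c\log(ek/\iota_c), \]
with $\beta_c=0$ if $\iota_c=0$. Call $c$ \emph{pure} if $\iota_c\approx0$. Fix an order starting with $c$. For $j\ne c$, let $u_j$ be the conditional density of $X_j$ given the earlier points. These densities have disjoint supports, and $\E u_j=\theta_j$. Put
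\[ u=\sum_{j\ne c}u_j,\qquad B_j=\{z\notin P_c:1/2\le u_j(z)\le2\},\qquad L=V\setminus\Big(P_c\cup\bigcup B_j\Big). \]
Note that $m(B_j)\le2$. Call a pair $y\in B_i$, $z\in B_l$ with $i<l$ \emph{bad} if its color is an edge $jj'$ with $j<j'$ and $j\ne i$.

\begin{lemma}\label{lem:ref}
The expectations of $m(L)$, of $\int_{L\cup P_c}u$, and of the measure of the bad pairs are $O(\beta_c)$. If $c$ is pure, then w.o.p.\ all $m(B_j)\lesssim1$.
\end{lemma}
\begin{proof}
Let $\varphi(t)=t\log t-t+1\ge0$. The density of $X$ is $1/Z=\theta_c(X_c)\prod u_j(X_j)$. Take logarithms and expectations, and use $\int u=k-1$ and $Z>1$. This gives
\[ \E\int\varphi(u)=1-\log Z-\int\theta_c\log\theta_c\le\int\theta_c\log(e/\theta_c). \]
By Jensen's inequality, $\E\varphi(u)\ge\varphi(1-\theta_c)$ pointwise. Subtracting this on $P_c$ and writing $t=\min(\theta_c,1-\theta_c)$, we obtain
\[ \E\int_{V\setminus P_c}\varphi(u)\le\int t\log(e/t)\le\beta_c, \]
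where the last step is concavity. On $L$ we have $1+u=O(\varphi(u))$, and $\E\int_{P_c}u\le\iota_c\le\beta_c$. This proves the first two bounds. On $B_j$ we have $(u-1)^2=O(\varphi(u))$, and $m(B_j)\le1+\int_{B_j}|u-1|$, so Cauchy--Schwarz gives the last statement.

For $i\ne c$, let $D_i(X_{\le i})$ be the set of $z\notin P_c$ whose colors towards $X_{<i}$ match some role later than $i$, but whose colors towards $X_{\le i}$ match no role later than $i$. The sets $D_i$ are disjoint. Their points are candidates for no role other than $c$, so they lie in $L$. A bad pair $y\in B_i$, $z\in B_l$ has $z\in D_i(X_{<i},y)$ and $u_i(y)\ge1/2$. So the bad pairs have expected measure at most $2\sum_i\E\,m(D_i)\le2\E\,m(L)$.
\end{proof}

Given an embedding $X'$ independent of $X$, write $g(j)=l$ if $X'_j\in B_l$. Suppose that $jj'$ is an edge with $j<j'$, that $g(j)$ and $g(j')$ are defined, and that $X'_jX'_{j'}$ is not bad. Then
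\begin{equation}\label{eq:rule}
g(j)=g(j')\quad\text{or}\quad\min(g(j),g(j'))=j .
\end{equation}

\subsection{One pure role}

Call a role \emph{large} if its degree is at least $k^{1/100}$.

\begin{lemma}\label{lem:large}
If $c$ is large, then $\min(\theta_c(y),1-\theta_c(y))\approx0$ for every $y$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the degree of $c$. If at least $\Delta/2$ of the sets $N_{cj}(y)$ have measure below $1/2$, then~\eqref{eq:greedy} gives $d_c(y)\le e^{1-\psi(1/2)\Delta/2}$. Otherwise at least $\Delta/2$ of them have measure at least $1/2$. A copy with $X_i=y$ and $i\ne c$ avoids all but one of these, so $d_i(y)\le e^{2-\Delta/4}$.
\end{proof}

\begin{lemma}\label{lem:pure}
Some role is pure.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:large} we may assume that no role is large. Let $c$ minimize $\iota_c$. Take a spanning tree rooted at $c$ and an order in which parents precede children. Let $X'$ be an independent random copy, with its own sets $B'_j$, and put $q_{jl}=\int\theta_j\theta_l$.

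Call $j\ne c$ \emph{faulty} if $X'_j\notin B'_j$, or $g(j)$ is undefined, or $X'_j$ forms a bad pair with the image of the parent of $j$. Put
\[ \epsilon_j=\P(j\text{ is faulty})+q_{cj}+\E\int_{L\cup P_c}\theta_ju . \]
Lemmas~\ref{lem:ref} and~\ref{lem:opt}(c) give $\sum_{j\ne c}\epsilon_j=O(\beta_c)$. Since $\E u_l=\theta_l$, for $j,l\ne c$ we have
\begin{equation}\label{eq:convert}
\P(g(j)=l)\le2q_{jl}\le4\P(g(l)=j)+2\epsilon_j,\qquad \iota_j\le2\sum_{l\ne j}q_{jl}\le4\P(g(j)\ne j)+2\epsilon_j .
\end{equation}

Repeatedly take a deepest role of the tree, go up $16$ steps, and delete the subtree found there. Each deletion removes at most $k^{0.17}$ roles. So there are at least $k^{0.8}$ disjoint downward paths $j_0<\dots<j_{16}$ avoiding $c$. Fix one with $\eta:=\sum_r\epsilon_{j_r}=O(k^{-0.8}\beta_c)$.

Let $r\le8$ and condition on $X$ and $X'_{\le j_r}$, with $g(j_r)=i$. The sets $B'_l$ are disjoint, and $X'_l$ has conditional density at most $2$ on $B'_l$. So the expected number of $l>j_r$ with $X'_l\in B_i\cap B'_l$ is at most $2m(B_i)\le4$. Hence
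\begin{equation}\label{eq:half}
\P\big(j_{r+1},\dots,j_{r+8}\text{ are not faulty and all have $g$-value }i\mid X,X'_{\le j_r}\big)\le1/2 .
\end{equation}

If $g(j_r)<j_r$ and the path has no faulty role, then~\eqref{eq:rule} forces $g(j_r)=\dots=g(j_{r+8})$. By~\eqref{eq:half}, $\P(g(j_r)<j_r)\le\frac12\P(g(j_r)<j_r)+\eta$, so this probability is at most $2\eta$. By~\eqref{eq:convert}, it follows that $\P(g(j_0)=j_r)=O(\eta)$ for $1\le r\le8$.

Finally, suppose that $g(j_0)\notin\{j_0,\dots,j_8\}$, that the path has no faulty role, and that $g(j_r)\ge j_r$ for all $r\le8$. Then~\eqref{eq:rule} forces $g(j_0)=\dots=g(j_8)$. So~\eqref{eq:half} shows in the same way that $\P(g(j_0)\notin\{j_0,\dots,j_8\})=O(\eta)$.

We conclude that $\P(g(j_0)\ne j_0)=O(\eta)$, and so
\[ \iota_c\le\iota_{j_0}=O\big(k^{-0.8}\iota_c\log(ek/\iota_c)\big). \]
This forces $\iota_c\le\exp(-\Omega(k^{0.8}))$.
\end{proof}

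\subsection{Separating the groups}

Let $i$ be pure, let $(i,y,Q,U)$ be tight with $m(U\cap P_i)\approx0$, and let $X'$ be the greedy embedding. For $j\in Q$, write $j\not\to l$ if $\E\,\theta_l(X'_j)\approx0$. This does not depend on the order, and $j\not\to i$ always holds.

\begin{lemma}\label{lem:rigid}
{\em(a)} If $jj'$ is an edge of $R[Q]$ and $l<j<j'$ in some order starting with $i$, then $j\not\to l$ and $j'\not\to l$.

{\em(b)} If $j\in Q$ is core, then $j\not\to l$ for all $l\ne j$.
\end{lemma}
\begin{proof}
Fix an order starting with $i$, and define the sets $B_l$ from an independent random copy $X$. By Lemma~\ref{lem:ref} and the density bound for $X'$, w.o.p.\ $g$ is defined on $Q$ and~\eqref{eq:rule} holds for all edges of $R[Q]$. For the same reasons, when $l\ne i$ we have $j\not\to l$ if and only if $\P(g(j)=l)\approx0$.

We use the following principle. Let $F$ be a set of $t\in\{1,2\}$ roles of $Q$ later than $j$, and let $Y\supseteq B_l$ be a union of $t$ of the sets $B_h$. Suppose that w.o.p.\ $g(j)=l$ implies $X'_f\in Y$ for all $f\in F$. Then $j\not\to l$.

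To see this, put $\alpha=m(C_j\cap B_l)$. Given $X$ and $X'_{<j}$, the event $g(j)=l$ has probability $\approx\alpha$. The sets $C_f$ are disjoint from each other and from $C_j$, so $\sum_fm(C_f\setminus Y)\gtrsim\alpha$. The implication therefore fails with probability $\gtrsim\E\alpha^2/t$. So $\E\alpha\approx0$, as required.

In (a), rule~\eqref{eq:rule} shows that $g(j)=l$ if and only if $g(j')=l$. So the principle applies with $Y=B_l$. Rule~\eqref{eq:rule} also shows that if $g(j)=l\ne j$, then $g(j')\in\{l,j\}$ for each later neighbor $j'$ of $j$. Thus the principle gives the conclusion of (b) for any $j\in Q$ that has
\begin{enumerate}
\item[(i)] two later neighbors, or
\item[(ii)] a later neighbor $j'$ with $j'\not\to j$.
\end{enumerate}

Let $j$ be core, and start the order with a shortest path from $i$ to $j$. Its last edge $aj$ gives the only earlier neighbor of $j$, so (i) applies unless $j$ has degree two. In that case let $j'$ be the other neighbor of $j$. By (ii) it suffices to show that $j'\not\to j$. If $j'$ has a neighbor off the path, this follows from (a). Otherwise, since $j'$ is not a leaf and $\{j,j'\}$ is not an ear, $j'$ is adjacent to the predecessor $a'$ of $a$. Use the order that follows the path to $a'$ and continues with $j',j,a$. Then (a) gives $j\not\to j'$, and (ii) applied to $j'$ gives $j'\not\to j$.
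\end{proof}

\begin{lemma}\label{lem:groups}
We have $Z\approx1$, and $\int\theta_j\theta_l\approx0$ whenever $s(j)\ne s(l)$.
\end{lemma}
\begin{proof}
Let $i$ be pure, $Q=[k]\setminus\{i\}$ and $U=V\setminus P_i$. Then $m(P_i)\approx1$, and w.o.p.\ a random copy meets $P_i$ exactly in $X_i$. Since $Z_i(y,Q,U)\lesssim1$ for all $y$, it follows that $Z\approx1$ and that $(i,y,Q,U)$ is tight for almost all $y\in P_i$. Averaging over $y$ turns each relation $j\not\to l$ into $\int\theta_j\theta_l\approx0$. By Lemmas~\ref{lem:pure} and~\ref{lem:rigid}(b), every core role is pure.

It remains to treat pendant roles $j,l$ in different groups. Take $i$ to be the hub of $l$, and put $l$ second in the order. If $j$ has a different hub, apply Lemma~\ref{lem:rigid}(a) to the edge from that hub to $j$. Otherwise one of the two roles, say $j$, lies in an ear, and we apply it to the edge of the ear.
\end{proof}

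\subsection{Classes and cells}

Put each point $y$ in the \emph{class} $V_s$ of a group $s$ that maximizes $\sum_{j\in s}\theta_j(y)$. Write $V_j=V_{\{j\}}$ for core $j$. A role $j$ is \emph{correctly placed} in an embedding if its image lies in $V_{s(j)}$. Correct, inner and mixed copies are defined as before. By Lemma~\ref{lem:groups}, $m(V_s)\approx|s|$ and a random copy is correct w.o.p.

The colors \emph{allowed} between distinct groups $s,t$ are the $\chi_R(jl)$ with $j\in s$ and $l\in t$. A \emph{defect} is a pair of points in different classes whose color is not allowed.

Define a random transversal $x$ as follows. For core $j$, put $W_j=V_j$ and choose $x_j\in V_j$ uniformly and independently. For pendant $l$ with hub $c$, put $W_l=N_{cl}(x_c)\cap V_{s(l)}$ and choose $x_l\in W_l$ uniformly. The sets $W_l$ are disjoint, and the correct copies have measure
\begin{equation}\label{eq:correct}
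\E\Big[\mathbf 1_{x\text{ is a copy}}\prod_lm(W_l)\Big].
\end{equation}
This is $\approx1$, while the product is at most $1$. So w.o.p.\ all $m(W_l)\approx1$ and $x$ is a copy. It follows that the defects have negligible measure.

Consider a partition of $V$ into \emph{cells} $W_1,\dots,W_k$ of measure $\approx1$, with $V_s=\bigcup_{l\in s}W_l$. Call a pair \emph{exceptional} if it is a defect, or if it joins two cells $W_l,W_{l'}$ of one class in a color other than $\chi_R(ll')$. The partition is a \emph{cell system} if the exceptional pairs have negligible measure. W.o.p.\ over the core points of $x$, the sets $W_l$ above become a cell system once the negligible set of uncovered points is distributed among them.

\begin{lemma}\label{lem:ideal}
Let $Q$ be a connected set of at least three roles. A defect-free embedding of $R[Q]$ is correct, or lies in one class, or is a \emph{flipped star}. This means that $Q$ consists of a hub $c$, placed in the class of one of its pendant groups $s$, and of roles of $s$, placed in $V_c$. An embedding that lies in one class and has no exceptional pair lies in one cell.
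\end{lemma}
\begin{proof}
Suppose the embedding meets at least two classes. Two of its points in different classes are adjacent exactly when the groups of those classes are. So the edges between different classes form a connected spanning subgraph $\Gamma$ of $R[Q]$. The color of an edge $jj'$ of $\Gamma$ is allowed only between $s(j)$ and $s(j')$. So either both ends are correctly placed, or each lies in the class of the other's group.

By connectivity, the same alternative holds for all edges of $\Gamma$. In the second alternative, all $\Gamma$-neighbors of any role lie in one group. Some role has two $\Gamma$-neighbors, so it is their hub, and they have no other $\Gamma$-neighbor. This is a flipped star.

For the last statement, pairs between cells of a leaf class are non-edges, which contradicts connectivity. A split between the two cells of an ear class would repeat the color of the ear.
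\end{proof}

Since $R$ is not a star, every mixed copy contains a defect. Call a copy \emph{crowded} if some cell contains at least $k^{0.1}$ of its points. Fix a cell system and one or two points. By Lemma~\ref{lem:opt}(c), all but a negligible measure of the copies containing these points are uncrowded and have no exceptional pair among their other points. By Lemma~\ref{lem:ideal},
\begin{equation}\label{eq:big}
\parbox{0.85\textwidth}{in an uncrowded copy, a connected set of at least $\sqrt k$ roles with no exceptional pair is correctly placed.}
\end{equation}

\subsection{Every point is typical}

\begin{lemma}\label{lem:every}
Every point $y$ has a cell system in which it forms exceptional pairs with only a negligible set of points. If $y\in V_c$, then $m(N_{cl}(y)\cap V_{s(l)})\approx1$ for each pendant role $l$ with hub $c$.
\end{lemma}
\begin{proof}
If $i$ is not large, let $Q_1(i)$ be the union of the components of $R-i$ with at least $\sqrt k$ roles; there is at least one. If $i$ is large, let $Q_1(i)=\emptyset$. Let $Q_2(i)$ consist of the remaining roles other than $i$, and let $U_i$ be the union of their classes. Then $Q_2(i)$ is a union of groups, so $m(U_i)\approx|Q_2(i)|$. It is empty unless $i$ is core.

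\emph{Step 1: a bound on $d_i(y)$.} We claim that in almost all copies with $X_i=y$, the set $Q_1(i)$ is correctly placed and $Q_2(i)$ is mapped into $U_i$. We may assume that the copy is uncrowded and has no exceptional pair avoiding $y$. If $i$ is not large, the first part follows from~\eqref{eq:big}. The second follows because each class outside $U_i$ is adjacent to the class of a role in $Q_1(i)$. If $i$ is large and a point other than $y$ lies in $V_i$, then the remaining points avoid all classes adjacent to $V_i$. These classes have total measure $\gtrsim k^{1/100}$, so such copies are negligible by~\eqref{eq:greedy}.

For the random transversal $x$, let $E'_i$ be the event that $\chi(y,x_j)=\chi_R(ij)$ for all $j\in Q_1(i)$. Let $E_i\supseteq E'_i$ be the same event for the core roles of $Q_1(i)$ only. The product $\prod_{j\in Q_1(i)}m(W_j)$ is bounded, and is $\approx1$ w.o.p. So the claim gives
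\begin{equation}\label{eq:di}
d_i(y)\lesssim\P(E'_i)\,Z_i(y,Q_2(i),U_i)\lesssim\P(E_i).
\end{equation}

If $i\ne i'$ are not large, then $E_i$ and $E_{i'}$ are disjoint. Indeed, $R-i-i'$ has a component with at least $\sqrt k$ roles. It lies in $Q_1(i)\cap Q_1(i')$ and contains a core role adjacent to $i$ or $i'$.

Call $i$ \emph{active} if $\theta_i(y)$ is not negligible. If a large role is active, let $I$ consist of that role. Otherwise let $I$ consist of all roles that are not large. By Lemma~\ref{lem:large}, $\sum_{i\in I}d_i(y)\approx1$, while $\sum_{i\in I}\P(E_i)\le1$. So~\eqref{eq:di} is an equality up to a negligible error for each $i\in I$, and w.o.p.\ one of the events $E_i$, $i\in I$, holds. Moreover, for active $i$, the quadruple $(i,y,Q_2(i),U_i)$ is tight and $\P(E'_i\mid E_i)\approx1$.

\emph{Step 2: the colors at $y$.} Let $i$ be active. We claim that
\begin{equation}\label{eq:dagger}
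\parbox{0.85\textwidth}{for each $l\ne i$ that is not a core role of $Q_1(i)$, the point $y$ has color $\chi_R(il)$ towards a subset of $V_{s(l)}$ of measure $\approx1$, and these subsets are disjoint.}
\end{equation}
For pendant $l\in Q_1(i)$, use $W_l$ for a typical choice of core points in $E_i$. For $l\in Q_2(i)$, use the candidate set $C_l$ of a typical greedy embedding. We must check that this embedding is correct w.o.p.

Its core roles are correctly placed by Lemma~\ref{lem:rigid}(b), and their candidate sets fill almost all of their classes. W.o.p.\ there is no defect among the images of $Q_2(i)$. So pendant roles with hubs in $Q_2(i)$ are correctly placed too, and fill their classes. Only the groups with hub $i$ remain. By Lemma~\ref{lem:rigid}(a), a role in an ear avoids the classes of the other such groups. The leaves fill what is left. This proves~\eqref{eq:dagger}.

\emph{Step 3: the core roles of $Q_1(i)$.} Let $y\in V_s$ and choose an active $i\in s$. By~\eqref{eq:dagger}, the defects at $y$ are negligible except possibly in classes $V_j$ with $j\in Q_1(i)$ core. Suppose that they are not negligible in one such $V_j$.

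The core points $x_l$ are independent. So with non-negligible probability, $yx_j$ is a defect while $\chi(y,x_l)=\chi_R(il)$ for all other core $l\in Q_1(i)$. This event meets $E_{i'}$ for some active $i'$. Then $s(i')\ne s$, since otherwise $E_{i'}$ would make the color of $yx_j$ allowed.

By~\eqref{eq:two}, some $l\notin\{i,i',j\}$ is adjacent to $i$ or $i'$. As $\chi_R(il)\ne\chi_R(i'l)$, the role $l$ is not a core role of $Q_1(i)\cap Q_1(i')$. After swapping $i$ and $i'$ if necessary, $l$ is not a core role of $Q_1(i)$ and $s(l)\ne s(i)$. By~\eqref{eq:dagger} for $i$, almost all colors from $y$ to $V_{s(l)}$ are allowed between $s(i)$ and $s(l)$. The color $\chi_R(i'l)$ is not allowed between these groups. Yet $y$ has this color towards a non-negligible part of $V_{s(l)}$, by~\eqref{eq:dagger} for $i'$ or because $\P(E_{i'})$ is not negligible. This is a contradiction.

So the defects at $y$ are negligible. A typical choice of core points in $E_i$ now gives the required cell system, and~\eqref{eq:dagger} gives the last statement of the lemma.
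\end{proof}

\subsection{Copies through a pair}

\begin{lemma}\label{lem:pair}
The inner copies containing any given pair $y,z$ have negligible measure. If $yz$ is a defect, then $d(y,z)\lesssim1/4$.
\end{lemma}
\begin{proof}
Take cell systems for $y$ and for $z$ from Lemma~\ref{lem:every}. Up to a negligible measure, a copy $X$ containing $y,z$ is uncrowded in both systems, $X-z$ has no exceptional pair in the system of $y$, and $X-y$ has none in the system of $z$. Consider only such copies. One of $X-y$ and $X-z$ has a component with at least $k/2$ roles, and it is correctly placed by~\eqref{eq:big}. So $X$ is not inner.

Now let $yz$ be a defect. It is the only defect of $X$. Extend the component above to a maximal connected, correctly placed set $T$. Then $T\ne[k]$. If $j$ is a misplaced role with $X_j\in V_t$, and $l\in T\setminus t$, then
\begin{equation}\label{eq:star}
\text{$X_jX_l$ is a defect whenever $l$ is adjacent to $j$ or $s(l)$ is adjacent to $t$.}
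\end{equation}
Each role outside $T$ with a neighbor in $T$ is misplaced, and by~\eqref{eq:star} it forms a defect with $T$. (If $t$ meets $T$, use a role of $T$ in a group adjacent to $t$.) So there is exactly one such role $j$. Say $X_j=y\in V_t$ and $z=X_a$ with $a\in T$. Put $D=[k]\setminus(T\cup\{j\})$. Then $D\cup\{j\}$ is connected.

\emph{Case 1: $t\cap T=\emptyset$.} Then $t\subseteq D$, and by~\eqref{eq:star}, $a$ is the only neighbor of $j$ in $T$. So $aj$ is a bridge, and $|D|\ge2$ because $R$ has no pendant path. Apply Lemma~\ref{lem:ideal} to $D\cup\{j\}$. A flipped star would have hub $j$, and then each role of $D$ would form a defect with $X_a$. So $D$ is mapped into the cell of $y$. By AM--GM, such embeddings of $D$ have measure $\lesssim|D|^{-|D|}\le1/4$.

\emph{Case 2: $t\cap T\ne\emptyset$.} Then $t\subseteq T$. A neighbor of $j$ in $D$ would have to be placed in $V_t$, giving a second defect by~\eqref{eq:star}. So $D=\emptyset$. Apply~\eqref{eq:two} to $j$ and a role of $t$. By~\eqref{eq:star}, one of the two roles it provides lies in $t$. So $t$ is a pendant group, and~\eqref{eq:star} shows that $a$ is its hub and is the only neighbor of $j$. Thus $j$ is a leaf and $t$ is an ear. The images of both roles of $t$ are non-adjacent to $y$, so they lie in the cell of $y$. They have different colors towards $z$, so these pairs have measure $\lesssim1/4$.

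In both cases the remaining roles are correctly placed, and they contribute a factor $\lesssim1$ by Lemma~\ref{lem:every}. The color $aj$ of $yz$ determines the case, since $j$ is a leaf only in Case~2. It also determines $a$, which is the end on the larger side of the bridge, and $z$ is the point of the pair in $V_a$. Hence $d(y,z)\lesssim1/4$.
\end{proof}

\subsection{Counting the copies of $R$}

Let $\delta_1$ be the measure of the defects between the class of a pendant group and the class of its hub, and let $\delta_2$ be the measure of all other defects. By Lemma~\ref{lem:pair}, mixed copies have measure at most $(1/4+o(1))(\delta_1+\delta_2)$.

For the random transversal $x$, put $n_l=m(W_l)$ and $r=k-\sum n_l$. Let $\sigma$ be the measure of the pairs that join two sets $W_l,W_{l'}$ of one class in a color other than $\chi_R(ll')$. By Lemma~\ref{lem:every}, we always have $n_l\approx1$ and $r\approx0$. Also $\E r=(1+o(1))\delta_1$.

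An inner copy lies in one set $W_l$, or contains a point counted by $r$, or contains a pair counted by $\sigma$. This follows as in the last statement of Lemma~\ref{lem:ideal}. By Lemmas~\ref{lem:opt}(b) and~\ref{lem:pair}, inner copies therefore have measure at most
\[ Z\,\E\sum_l(n_l/k)^k+\varepsilon\,\E[r+\sigma], \]
where $\varepsilon$ is negligible.

Let $p$ be the probability that $x$ is not a copy. By~\eqref{eq:correct}, correct copies have measure $\E\prod n_l-(1+o(1))p$. Considering the worst pair of sets $W_l,W_{l'}$ gives $p\ge\E\sigma/k^2$.

Next, by Lemma~\ref{lem:every}, each defect counted by $\delta_2$ appears in $x$ with density $\approx1$, and any three or four points appear with density at most $2$. The defects at every point are negligible, so Bonferroni's inequality gives $p\ge(1-o(1))\delta_2$. Hence $p\ge(\frac12-o(1))\delta_2+\E\sigma/(2k^2)$.

Adding the three counts, we obtain
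\[ Z\Big(1-\E\sum_l(n_l/k)^k\Big)\le\E\prod_ln_l+\E r/3 . \]
Since $Z>\zeta$, inequality~\eqref{eq:amgm} now gives
\[ \zeta<\zeta\,\E(1-r/k)^k+\E r/3\le\zeta-\E r/2+\E r/3\le\zeta . \]
This contradiction proves the ``if'' direction of Theorem~\ref{thm:main2}.

\section{Stars and pendant paths}\label{sec:constr}

By~\eqref{eq:sup}, the ``only if'' direction follows once we exhibit weighted hosts with $Z>\zeta=1+1/(k^{k-1}-1)$. Pairs not mentioned below have color $\emptyset$.

Let $R$ be a star with $k\ge3$, and identify its edge colors with $\mathbb Z_{k-1}$. For $p\in\mathbb Z_{k-1}$, take a vertex $a_p$ of weight $1/(k-1)$ and a vertex $b_p$ of weight $1$. Give $a_pb_q$ the color $p+q$. Every vertex is the center of a copy, so $Z\ge1+(k-1)^{2-k}>\zeta$.

Now let $k\ge4$, let $v$ be a leaf of $R$, and let its neighbor $u$ have just one other neighbor $a$. Put $R'=R-\{u,v\}$. The host has
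\begin{itemize}
\item a vertex $x_j$ of weight $1$ for each $j\in V(R')\setminus\{a\}$;
\item a vertex $y_j$ of weight $1/(k-2)$ for each $j\in V(R')$;
\item four vertices $w_1,\dots,w_4$ of weight $1/2$, forming a clique in color $uv$.
\end{itemize}
Give $x_jx_l$ and $y_jy_l$ the color $\chi_R(jl)$, and give $y_jx_l$ the color $\chi_R(al)$. In color $au$, join $y_a$ to $w_1$ and $w_3$, and join every other $y_j$ to $w_3$ and $w_4$.

Each $y_j$ can take role $a$, together with the vertices $x_l$, one of its two neighbors among the $w_i$, and one of its two non-neighbors among them. These copies have total measure $1$. The vertices $y_j$ together with $w_1$ and $w_2$ form one more copy. Hence $Z\ge1+\frac14(k-2)^{2-k}>\zeta$. This completes the proof of Theorem~\ref{thm:main2}.

\section{Appendix}

\begin{proof}[Proof that~\eqref{eq:four} implies $Z\le64/63$]
From $\Phi<0.302$ we have $b\le0.755$, $S\le0.604-0.8b$ and $\delta\le0.302-0.4b-S/2$. Since $n_i\le1.4$, the coefficient of $Z$ in~\eqref{eq:four} is positive. So it suffices to show that $A+\sum c_{ij}\delta_{ij}\ge0$, where
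\[ A=\frac{64}{63}\Big(1-\frac b2\Big)-\prod n_i-\frac{\sum n_i^4}{252}-\frac b2G . \]

Expand $n_i=\nu+e_i$, using $\sum e_i=0$, $\sum e_i^3\le0.4S$, $\prod e_i\le S^2/16$ and $\sum e_i^4\le S^2$. This gives $\sum n_i^3\le4\nu^3+3.4S$ and
\[ \prod n_i+\frac{\sum n_i^4}{252}\le\frac{64}{63}\nu^4-\Big(\frac{10}{21}\nu^2-\frac{8.8}{63}\nu-\frac S{15}\Big)S . \]
Substituting $\nu=1-b/4$ and the bound on $S$, we obtain $A\ge\Lambda(b)+(0.29-0.22b)S$, where
\begin{align*}
\Lambda(b)&=\frac{64}{63}\Big(1-\frac b2-\nu^4\Big)-\frac b{54}\big(24.32-19.68b+5.4b^2-0.5b^3\big)\\
&\ge0.0575b-0.0166b^2-0.0366b^3\ \ge\ 0 .
\end{align*}

To bound $c_{ij}$, put $f=e_i+e_j$. Then $n_hn_l\ge\nu^2-\nu f+\frac34f^2-S/2$. Since $\nu\le N\le\nu+0.4$, we have $|\frac58N+\frac b6-\nu|\le\frac38$. So the terms of $c_{ij}$ involving $f$ add up to at least $\frac34f^2-\frac38|f|\ge-\frac3{64}$. Also $N\le\nu+\sqrt{3S/4}\le\nu+0.15+1.25S$. Therefore
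\[ c_{ij}\ge\nu^2-\frac3{64}-\frac{S+\delta}2-\frac{1+b}2N-\frac{2b}{15}\ge c(b)-(0.875+0.625b)S, \]
where $c(b)=0.227-0.884b+0.1875b^2$. Now
\[ (0.875+0.625b)\delta\le(0.875+0.625b)(0.302-0.4b)\le0.29-0.22b, \]
so $A+\sum c_{ij}\delta_{ij}\ge\Lambda(b)+c(b)\delta$.

This lower bound is linear in $\delta$ and is nonnegative at $\delta=0$. At $\delta=0.302-0.4b$ it is at least
\[ q(b)=0.0685-0.3003b+0.3936b^2-0.1116b^3 . \]
The cubic $q$ is convex on $[0,1]$, with $q(0.48)>0.0026$ and $0<q'(0.48)<0.0005$. So $q>0$ on $[0,1]$.
\end{proof}

\end{document}
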